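\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[top=1.3in,bottom=1.5in,left=1.4in,right=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

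\title[The cup product formula for surface bundles]{A short proof of the cup product formula for surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Salter showed that the twisted MMM classes $m_{0,k}$ compute the cup products in a surface bundle with section. His proof rests on a decomposition theorem of Kawazumi and Morita. We give a proof that needs only the formal properties of the Gysin homomorphism and the five lemma. The splitting of the cohomology of the total space is defined by its three projections, and no Thom class or inversion formula is required. We also give short proofs of Salter's companion results on higher Johnson invariants, on MMM classes of the Torelli group, and on the K\"unneth formula for the Johnson kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cup product on the total space of a surface bundle and its expression in terms of characteristic classes. Our purpose is to simplify the proof of the main theorem of N. Salter's paper \cite{salter}, which is Theorem \ref{theorem:A} below. The other five theorems of that paper are Theorems \ref{theorem:B}--\ref{theorem:F}, and we reprove them as well.

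Fix $g \ge 2$. We write $\Mod_{g,*}$ and $\Mod_g^1$ for the mapping class groups of a genus $g$ surface with a marked point and with a boundary component, and $\I_{g,*}$ and $\I_g^1$ for their Torelli subgroups. Homology and cohomology are singular, with rational coefficients unless others are shown. Set $H_1 := H_1(\Sigma_g;\Q)$, and let $\mu$ be its intersection form.

A $\Sigma_g$-bundle $\pi: E \to B$ with a section $\sigma$ carries a canonical class $k_0 \in H^1(E;H_1)$. Integrating its powers over the fiber produces the {\em twisted Mumford--Morita--Miller (MMM) classes} $m_{0,k} = \pi_!(k_0^k)$ of N. Kawazumi \cite{kawazumi}. These classes, and the contraction $\ip$ in the next statement, are defined in Section \ref{section:MMM}.

\begin{maintheorem}[Cup product formula]\label{theorem:A}
Let $\pi: E \to B$ be a $\Sigma_g$-bundle with a section $\sigma$, where $B$ is paracompact Hausdorff. For every $i \ge 0$, the map
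\begin{equation}\label{equation:Phi}
\begin{split}
\Phi: H^i(E) &\to H^{i-2}(B) \oplus H^{i-1}(B;H_1) \oplus H^i(B),\\
u &\mapsto \big(\pi_!(u),\ -\pi_!(u\,k_0),\ \sigma^*u\big)
\end{split}
\end{equation}
is an isomorphism. The resulting inclusion of the middle summand is $\epsilon(x) = \mu_*(\pi^*x\ k_0)$.

Let $k \ge 2$, let $x_j \in H^{d_j-1}(B;H_1)$ for $1 \le j \le k$, and put $\gamma = \sum_{j} (j-1)(d_j-1)$. Then
\begin{equation}\label{equation:product}
\Phi\big(\epsilon(x_1) \cdots \epsilon(x_k)\big) = (-1)^\gamma \big(m_{0,k} \ip (x_1, \dots, x_k),\ -m_{0,k+1} \ip (x_1, \dots, x_k),\ 0\big).
\end{equation}
\end{maintheorem}

This is the splitting used in \cite{salter} (Remark \ref{remark:same}). The exponent $\gamma$ corrects a slip in the one printed there (Remark \ref{remark:sign}).

The subject goes back to D. Sullivan's study \cite{sullivan} of triple cup products in $3$-manifolds and to D. Johnson's homomorphism $\tau_1: \I_{g,*} \to \wedge^3 H_1$ \cite{johnsonhom}, which records these products for mapping tori. In \cite{johnsonsurvey}, Johnson used Jacobians to define maps $\tau_k: H_k(\I_{g,*}) \to \wedge^{k+2} H_1$ in all degrees, and asked whether they are isomorphisms; see \cite{churchfarb} for work on this question. S. Morita \cite{moritaextension} extended $\tau_1$ to the mapping class group, and the classes $m_{0,k}$ extend the rest. For $k \le 3$ the next result is due to Kawazumi and Morita \cite{km}.

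\begin{maintheorem}[Restriction to the Torelli group]\label{theorem:B}
Let $k \ge 2$. Restricting to $\I_{g,*}$ and projecting the coefficients to $\wedge^k H_1$ takes $m_{0,k}$ to $k!\, \tau_{k-2}$.
\end{maintheorem}

With the opposite sign convention for $k_0$, the factor is $(-1)^k k!$, as in \cite{salter}; see Remark \ref{remark:signB}. The next two results relate $\tau_k$ to the ordinary MMM classes $e_i$.

\begin{maintheorem}[MMM classes on the Torelli group]\label{theorem:C}
Let $i \ge 1$. The subspace $\tau_{2i}(H_{2i}(\I_g^1))$ of $\wedge^{2i+2} H_1$ is an $\Sp(2g,\Q)$-subrepresentation. It has a trivial summand exactly when $e_i \ne 0$ in $H^{2i}(\I_g^1)$.
\end{maintheorem}

\begin{maintheorem}[Failure of surjectivity]\label{theorem:D}
If $k \ge 1$ and $g \ge 2k$, then $\tau_{4k-2}$ does not map $H_{4k-2}(\I_g^1)$ onto $\wedge^{4k} H_1$.
\end{maintheorem}

The condition $g \ge 2k$ is implicit in \cite{salter}: without it the target is zero. The behavior of the even classes $e_{2k}$ was unknown when \cite{salter} was written. A recent preprint of A. Gaifullin \cite{gaifullin}, building on work of A. Kupers and O. Randal-Williams \cite{krw}, shows that they are nonzero on $\I_g^1$ for $g \ge 6k+1$. We will not use this.

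The last two results concern the {\em Johnson kernel} $\K_{g,*} = \ker(\tau_1: \I_{g,*} \to \wedge^3 H_1)$.

\begin{maintheorem}[K\"unneth formula]\label{theorem:E}
If the bundle of Theorem \ref{theorem:A} has monodromy in $\K_{g,*}$, then $H^*(E)$ and $H^*(B) \otimes H^*(\Sigma_g)$ are isomorphic graded rings.
\end{maintheorem}

\begin{maintheorem}[Higher invariants of the Johnson kernel]\label{theorem:F}
Every $\tau_k$ with $k \ge 1$ vanishes on $H_k(\K_{g,*})$.
\end{maintheorem}

We now compare our method with earlier ones. Salter's proof of Theorem \ref{theorem:A} imports three results from \cite{km}. The first supplies Morita's class $\nu \in H^2(E)$ \cite{moritajacobians}, which behaves like a Thom class for the section \cite[Theorem 5.1]{km}. The second uses such a class to collapse a spectral sequence, to normalize a class $\chi \in H^1(E;H_1)$, and to prove an inversion formula that recovers any class from three Gysin images \cite[Proposition 5.2]{km}. The third identifies $\chi$ with $k_0$. Later accounts of the twisted classes work with the dual class of the section and with a decomposition of the diagonal in $E \times_B E$; see \cite[Lemmas 3.1 and 3.9]{krw}, \cite[Section 2]{rw}, and, for Chow groups, \cite{pty}.

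None of this is needed for Theorem \ref{theorem:A}. The theorem asks only for the {\em components} of a product, so one never has to describe the inclusion of the summand $H^{i-2}(B)$, which is where $\nu$ is essential. We take the three functionals visible in the Kawazumi--Morita formula as the definition of the splitting. Formula (\ref{equation:product}) is then Salter's push-pull calculation. Its case $k=1$ identifies $\epsilon$ and shows that $\Phi$ is bijective over a point. The cell-by-cell argument familiar from the Leray--Hirsch theorem \cite[Section 4.D]{hatcher} finishes the proof.

The companion results also need less than before. Theorem \ref{theorem:B} is read off from the definitions, without Theorem \ref{theorem:A}. For Theorem \ref{theorem:C}, Salter quotes a formula for $\mu_*(k_0^2)$ from \cite[Theorem 6.1]{km}; we derive the required case from the injectivity of $\Phi$. His proof of Theorem \ref{theorem:E} checks six kinds of products and uses a theorem of Morita \cite{moritalinear} to kill the Euler class on $\K_{g,*}$. We compute one product, and associativity gives the others.

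Sections \ref{section:prelim} and \ref{section:MMM} contain standard background and definitions. Theorems \ref{theorem:A} and \ref{theorem:B} are proved in Sections \ref{section:A} and \ref{section:B}, Theorems \ref{theorem:C} and \ref{theorem:D} in Section \ref{section:C}, and Theorems \ref{theorem:E} and \ref{theorem:F} in Section \ref{section:applications}.

\section{Preliminaries}\label{section:prelim}

\subsection{Surface bundles}
All surface bundles have the orientation-preserving diffeomorphisms of $\Sigma_g$ as structure group. By the Earle--Eells theorem \cite{ee}, those with a section are pulled back from a universal one over $K(\Mod_{g,*},1)$. Their characteristic classes are therefore cohomology classes of $\Mod_{g,*}$. Pulling back to a CW approximation of $B$ changes neither the cohomology of $B$ nor that of $E$, even with local coefficients. We may thus assume that $B$ is a CW complex, and work one component at a time. The first homology groups of the fibers form a local system on $B$; this system and its pullbacks are all written $H_1$.

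\subsection{Symplectic linear algebra}\label{subsection:algebra}
Fix a symplectic basis $a_1, b_1, \dots, a_g, b_g$ of $H_1(\Sigma_g;\Z)$, with $\mu(a_i,b_i) = 1$. The dual basis $\alpha_i, \beta_i$ of $H^1(\Sigma_g)$ is symplectic for the cup product, with $\pair{\alpha_i \beta_i, [\Sigma_g]} = 1$. Define $C_k: H_1^{\otimes k} \otimes H_1^{\otimes k} \to \Q$ and $L: \wedge^k H_1 \to H_1^{\otimes k}$ by
\begin{align*}
C_k\big((v_1 \otimes \dots \otimes v_k) \otimes (v'_1 \otimes \dots \otimes v'_k)\big) &= \prod_j \mu(v_j, v'_j),\\
L(v_1 \wedge \dots \wedge v_k) &= \sum_{\rho \in S_k} \operatorname{sgn}(\rho)\, v_{\rho(1)} \otimes \dots \otimes v_{\rho(k)}.
\end{align*}
The composite of $L$ with the projection to $\wedge^k H_1$ is multiplication by $k!$. In particular $L$ is injective.

Section \ref{section:C} uses three standard facts. The group $\Sp(2g,\Z)$ is Zariski dense in $\Sp(2g,\Q)$. The representation $\wedge^{2n} H_1$ is completely reducible. For $n \le g$, it contains the trivial representation exactly once \cite[Section 17.2]{fh}.

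\subsection{Integration over the fiber}
We use the following formal properties of the Gysin homomorphism; see \cite[Section 8]{bh} and \cite{gottlieb} for its construction.

\begin{proposition}\label{proposition:gysin}
For a $\Sigma_g$-bundle $\pi: E \to B$, a subcomplex $Y \subset B$ and a local system $M$ on $B$, there is a homomorphism $\pi_!: H^*(E, \pi^{-1}Y; M) \to H^{*-2}(B,Y;M)$ with these properties.
\begin{enumerate}[(i)]
\item It commutes with pullback of bundles, with maps of coefficients, and with connecting homomorphisms. Over a point it is evaluation on $[\Sigma_g]$.
\item It satisfies the push-pull formula $\pi_!(\pi^*v\ u) = v\ \pi_!(u)$.
\item With constant coefficients, it is adjoint to the homology Gysin map $\pi^!: H_*(B) \to H_{*+2}(E)$; that is, $\pair{\pi_! u, z} = \pair{u, \pi^! z}$.
\end{enumerate}
\end{proposition}

\section{Twisted MMM classes}\label{section:MMM}

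Let $\pi: E \to B$ be a $\Sigma_g$-bundle with section $\sigma$, and let $\iota: \Sigma_g \to E$ be the inclusion of a fiber. The section gives $\pi_1 E = \pi_1 \Sigma_g \rtimes \pi_1 B$. Following Morita \cite{moritajacobians}, let $k_0 \in H^1(E;H_1)$ be the class of the crossed homomorphism $(y, \phi) \mapsto [y]$. This class is natural under pullback of bundles, and
\begin{equation}\label{equation:k0}
\sigma^* k_0 = 0, \qquad \iota^* k_0 = \id = \sum_i (\alpha_i \otimes a_i + \beta_i \otimes b_i).
\end{equation}
Let $\bar e \in H^2(E)$ be the Euler class of the vertical tangent bundle.

\begin{definition}[MMM classes]
For $k \ge 1$ and $i \ge 1$, set
\[
m_{0,k} = \pi_!(k_0^k) \in H^{k-2}(B; H_1^{\otimes k}), \qquad e_i = \pi_!(\bar e^{\,i+1}) \in H^{2i}(B).
\]
\end{definition}

The class $m_{0,1}$ has negative degree, and $m_{0,2}$ has degree zero and so can be computed on a fiber. Thus (\ref{equation:k0}) gives
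\begin{equation}\label{equation:low}
m_{0,1} = 0, \qquad m_{0,2} = \sum_i (a_i \otimes b_i - b_i \otimes a_i).
\end{equation}

\begin{definition}[Contraction]
For $m \in H^*(B; H_1^{\otimes n})$ and $x_1, \dots, x_k \in H^*(B;H_1)$ with $k \le n$, set
\[
m \ip (x_1, \dots, x_k) = (C_k \otimes \id)_*(x_1 \cdots x_k\ m) \in H^*(B; H_1^{\otimes (n-k)}).
\]
\end{definition}

Every $v \in H_1$ satisfies $\sum_i \big(\mu(v,a_i) b_i - \mu(v,b_i) a_i\big) = -v$, as one checks on the basis. Hence
\begin{equation}\label{equation:m2}
m_{0,2} \ip (x) = -x \qquad \text{for all } x \in H^*(B;H_1).
\end{equation}

\section{Proof of Theorem \ref{theorem:A}}\label{section:A}

Define $\Phi$ and $\epsilon$ by the formulas in the statement. We first evaluate $\Phi$ on products, and then show that it is bijective.

\para{Step 1: The product formula} Let $k \ge 1$ and $u = \epsilon(x_1) \cdots \epsilon(x_k)$. In the product $(\pi^*x_1\ k_0) \cdots (\pi^*x_k\ k_0)$, move each $\pi^* x_j$ to the left past the $j-1$ copies of $k_0$ preceding it. This introduces the sign $(-1)^\gamma$ and turns the contraction $\mu^{\otimes k}$ into $C_k$. So for $r = 0,1$,
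\[
u\, k_0^r = (-1)^\gamma (C_k \otimes \id)_* \big(\pi^*(x_1 \cdots x_k)\ k_0^{k+r}\big).
\]
The push-pull formula gives $\pi_!(u\, k_0^r) = (-1)^\gamma m_{0,k+r} \ip (x_1, \dots, x_k)$. Also $\sigma^* u = 0$, because $\sigma^* k_0 = 0$. This proves (\ref{equation:product}) for all $k \ge 1$. By (\ref{equation:low}) and (\ref{equation:m2}), the case $k = 1$ reads
\begin{equation}\label{equation:middle}
\Phi(\epsilon(x)) = (0,x,0).
\end{equation}
Thus $\epsilon$ is the inclusion of the middle summand, once $\Phi$ is known to be bijective.

\para{Step 2: $\Phi$ is an isomorphism} Suppose first that $B$ is a point. In degree $0$ the map $\Phi$ is $\sigma^*$, and in degree $2$ it is evaluation on $[\Sigma_g]$. In degree $1$, by (\ref{equation:middle}), it is inverse to the isomorphism $\epsilon: H_1 \to H^1(\Sigma_g)$, $v \mapsto \mu(v, \cdot)$. So $\Phi$ is bijective.

Now let $(X,Y)$ be any CW pair with a map $X \to B$, and let $E_X, E_Y$ be the pulled-back bundles. Formula (\ref{equation:Phi}) defines a map
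\[
\Phi: H^i(E_X,E_Y) \to H^{i-2}(X,Y) \oplus H^{i-1}(X,Y;H_1) \oplus H^i(X,Y).
\]
It commutes with pullbacks and connecting homomorphisms, since $\pi_!$, $\sigma^*$ and right multiplication by $k_0$ all do. Call a space or pair {\em good} if $\Phi$ is bijective for it in all degrees. By the five lemma, if two of $X$, $Y$, $(X,Y)$ are good, then so is the third.

Points are good, hence so are discrete sets and disks. Let $X$ have dimension $n \ge 1$, and assume that complexes of smaller dimension are good. Then $(D^n, S^{n-1})$ is good for any map $D^n \to B$. By excision, the map $\Phi$ for $(X,X^{n-1})$ is a product of maps $\Phi$ for such pairs, one for each $n$-cell. So $(X,X^{n-1})$ is good, and therefore $X$ is good. Finally, neither side of (\ref{equation:Phi}) changes when $B$ is replaced by its $(i+1)$-skeleton. \qed

\begin{remark}\label{remark:same}
In \cite[Section 3]{salter} the splitting is given by the Kawazumi--Morita formula, which in our notation reads
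\[
u = \nu'\, \pi^* \pi_!(u) - \epsilon(\pi_!(u\,k_0)) + \pi^* \sigma^* u
\]
for a certain $\nu' \in H^2(E)$. The components of $u$ in that splitting are thus the entries of $\Phi(u)$.
\end{remark}

\begin{remark}\label{remark:sign}
The exponent printed in \cite[Section 4]{salter} is $\sum_j (k-j)(d_j-1)$. It has the parity of $\gamma$ whenever $(k-1)\sum_j (d_j-1)$ is even, for instance when every $d_j$ is $1$. To see that $\gamma$ is the correct exponent in general, let $E = S^1 \times \Sigma_g$, let $t$ generate $H^1(S^1)$, and take $x_1 = a_1$ and $x_2 = t \otimes b_1$. Then $\epsilon(x_1)\epsilon(x_2) = \beta_1 \cdot (-t\alpha_1) = -t\alpha_1\beta_1$ has Gysin image $-t$, while $m_{0,2} \ip (x_1,x_2) = t$. Here $\gamma = 1$, and the printed exponent is $0$.
\end{remark}

\section{Restricting $m_{0,k}$ to the Torelli group}\label{section:B}

We first recall Johnson's construction. Let $\pi: E \to B = K(\I_{g,*},1)$ be the universal bundle. The local system $H_1$ is constant, so the bundle of Jacobians is the product of $B$ with $T^{2g} = H_1(\Sigma_g;\R)/H_1(\Sigma_g;\Z)$. The Abel--Jacobi maps of the fibers, based along $\sigma$, therefore assemble into a map $J: E \to T^{2g}$. It is constant on $\sigma(B)$, and its restriction to a fiber induces the identity on first homology.

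\begin{definition}[Higher Johnson invariants]
Set
\[
\tau_k = J_* \circ \pi^!: H_k(\I_{g,*}) \to H_{k+2}(T^{2g}) = \wedge^{k+2} H_1.
\]
The identification is the usual one, for which $\pair{\xi_1 \cdots \xi_n, v_1 \wedge \dots \wedge v_n} = \det(\xi_i(v_j))$ when $\xi_i \in H^1(T^{2g})$ and $v_j \in H_1$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{theorem:B}]
Let $\theta \in H^1(T^{2g};H_1) = \Hom(H_1,H_1)$ be the identity. The determinant formula says that $\pair{\theta^k, \zeta} = L(\zeta)$ for $\zeta \in \wedge^k H_1$. On fundamental groups $J$ induces $(y,\phi) \mapsto [y]$, so $k_0 = J^*\theta$. For $z \in H_{k-2}(\I_{g,*})$ we obtain
\begin{equation}\label{equation:B}
\pair{m_{0,k}, z} = \pair{J^*\theta^k, \pi^! z} = \pair{\theta^k, \tau_{k-2}(z)} = L(\tau_{k-2}(z)).
\end{equation}
The projection of this element to $\wedge^k H_1$ is $k!\,\tau_{k-2}(z)$.
\end{proof}

\begin{remark}\label{remark:signB}
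Our convention is $\pair{\iota^* k_0, v} = v$, while the proof of \cite[Proposition 5.2]{salter} evaluates this pairing as $-v$. Replacing $k_0$ by $-k_0$ multiplies $m_{0,k}$ by $(-1)^k$, which accounts for the sign there. Theorem \ref{theorem:A} holds as stated with either convention.
\end{remark}

\section{The ordinary MMM classes: Theorems \ref{theorem:C} and \ref{theorem:D}}\label{section:C}

Let $\pi: E \to B$ be a bundle with section for which $\sigma^* \bar e = 0$. The universal bundle over $K(\I_g^1,1)$ is an example, since the vertical tangent bundle is trivial along its section. We first write $e_i$ as a contraction of $m_{0,2i+2}$, and then apply Theorem \ref{theorem:B}.

\para{Step 1: Contracting $m_{0,2n}$} We claim that
\begin{equation}\label{equation:contraction}
\mu^{\otimes n}_*(m_{0,2n}) = (-1)^n e_{n-1} \qquad (n \ge 2).
\end{equation}
The argument is a fiberwise form of the classical computation of the Euler class from the diagonal \cite[Section 11]{ms}; compare \cite[Theorem 6.1]{km} and \cite[Lemma 3.9]{krw}.

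Any section $s$ has a fiberwise tubular neighborhood, whose Thom class determines a class $[s] \in H^2(E)$ with $\pi_![s] = 1$ and $s^*[s] = s^* \bar e$. The neighborhood deformation retracts to $s(B)$, so $[s]\,u = [s]\, \pi^* s^* u$ for every $u \in H^*(E;M)$. Therefore
\begin{equation}\label{equation:thom}
\pi_!([s]\,u) = s^* u.
\end{equation}
Put $\nu = [\sigma]$ and $\Omega = \mu_*(k_0^2)$. By (\ref{equation:thom}) we have $\sigma^*[s] = \pi_!(\nu\, [s]) = s^*\nu$. Together with the push-pull formula, this gives
\[
\Phi([s]) = (1, -s^* k_0, s^*\nu), \qquad \Phi(\nu) = (1,0,0), \qquad \Phi(\pi^* v) = (0,0,v).
\]
Since $\Phi$ is injective, (\ref{equation:middle}) now shows that $[s] = \nu - \epsilon(s^* k_0) + \pi^* s^* \nu$. Applying $s^*$ yields $s^* \bar e = s^*(2\nu - \Omega)$.

Use this identity for the pullback of $E$ along $\pi$ itself, with $s$ the diagonal section. The classes $\bar e$, $\nu$, $\Omega$ of that bundle come from $E$ by the second projection, which is left inverse to $s$. Hence $\Omega + \bar e = 2\nu$ in $H^2(E)$, and so
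\[
\Omega^n - (-\bar e)^n = 2\nu \sum_{j=0}^{n-1} \Omega^j (-\bar e)^{n-1-j}.
\]
For $n \ge 2$ the sum is killed by $\sigma^*$, because $\sigma^*\Omega = \sigma^* \bar e = 0$. By (\ref{equation:thom}), the right side is then killed by $\pi_!$. As $\pi_!(\Omega^n) = \mu^{\otimes n}_*(m_{0,2n})$, this proves (\ref{equation:contraction}).

\para{Step 2: The trivial summand} Let $n = i+1$, let $W = \tau_{2i}(H_{2i}(\I_g^1))$, and let $c = \mu^{\otimes n} \circ L: \wedge^{2n} H_1 \to \Q$. Equations (\ref{equation:B}) and (\ref{equation:contraction}) give
\begin{equation}\label{equation:ec}
\pair{e_i, z} = (-1)^n c(\tau_{2i}(z)) \qquad (z \in H_{2i}(\I_g^1)).
\end{equation}
So $e_i \ne 0$ on $\I_g^1$ if and only if $c(W) \ne 0$.

By (\ref{equation:B}), the map $L \circ \tau_{2i}$ is the restriction of a cohomology class of $\Mod_g^1$, and is therefore $\Mod_g^1$-equivariant. Thus $W$ is invariant under $\Sp(2g,\Z)$, and by Zariski density under $\Sp(2g,\Q)$. If $n > g$, then $W = 0$ and both conditions in Theorem \ref{theorem:C} fail. If $n \le g$, the invariant functional $c$ is nonzero, since
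\[
c(a_1 \wedge b_1 \wedge \dots \wedge a_n \wedge b_n) = 2^n n!.
\]
It kills every nontrivial irreducible summand of $\wedge^{2n} H_1$, so it is nonzero on the unique trivial one. Hence $c(W) \ne 0$ exactly when $W$ contains that summand. This proves Theorem \ref{theorem:C}.

The odd MMM classes are rationally pulled back from $\Sp(2g,\Z)$, and so vanish on $\I_g^1$ \cite[Section 2]{moritachar}. Taking $n = 2k \le g$ in (\ref{equation:ec}), we find that $W$ lies in the proper subspace $\ker c$. This proves Theorem \ref{theorem:D}. \qed

\section{Applications to the Johnson kernel}\label{section:applications}

Suppose now that $\pi: E \to B$ has monodromy in $\K_{g,*}$. The local system $H_1$ is constant. By (\ref{equation:B}), the class $m_{0,3} \in H^1(B;H_1^{\otimes 3}) = \Hom(\pi_1 B, H_1^{\otimes 3})$ is the composite of the monodromy with $L \circ \tau_1$, so it is zero.

\begin{proof}[Proof of Theorem \ref{theorem:E}]
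Let $w = \Phi^{-1}(1,0,0) \in H^2(E)$. The push-pull formula shows that $\Phi$ is a map of left $H^*(B)$-modules. So by Theorem \ref{theorem:A}, the classes
\[
1,\quad \epsilon(a_1),\ \epsilon(b_1),\ \dots,\ \epsilon(a_g),\ \epsilon(b_g),\quad w
\]
form a basis of $H^*(E)$ over $H^*(B)$. Let $A$ be their $\Q$-span. For $v, v' \in H_1 = H^0(B;H_1)$, equation (\ref{equation:low}) gives $m_{0,2} \ip (v,v') = \mu(v,v')$. As $m_{0,3} = 0$, formula (\ref{equation:product}) becomes
\[
\epsilon(v)\, \epsilon(v') = \mu(v,v')\, w.
\]
In particular $\epsilon(v)^2 = 0$, and $w = \epsilon(a_i)\epsilon(b_i)$ for {\em every} $i$. It follows that $w\,\epsilon(a_i) = w\,\epsilon(b_i) = 0$ for every $i$, and then that $w^2 = 0$. So $A$ is a subring with the multiplication table of $H^*(\Sigma_g)$. The bijection $H^*(B) \otimes A \to H^*(E)$, $y \otimes u \mapsto \pi^*y\ u$, is multiplicative by graded commutativity.
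\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:F}]
Take $B = K(\K_{g,*},1)$. The coordinates of $k_0 \in H^1(E) \otimes H_1$ are classes of the form $\epsilon(v)$. They lie in the ring $A$, which is zero above degree $2$, so $k_0^3 = 0$. Hence $m_{0,k+2} = 0$ for all $k \ge 1$. By (\ref{equation:B}) and the injectivity of $L$, the map $\tau_k$ vanishes on $H_k(\K_{g,*})$.
\end{proof}

\begin{remark}
The vanishing of the Euler class $e = \sigma^* \bar e$ on $\K_{g,*}$, which is an input in \cite{salter}, comes out of this argument. Indeed, (\ref{equation:thom}) holds for every bundle and gives $\Phi(\nu) = (1,0,e)$. So $w = \nu - \pi^* e$, and $0 = \pi_!(w^2) = \sigma^* w - e\,\pi_!(w) = -e$.
\end{remark}

\end{document}
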